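\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intinf}{\int_{-\infty}^\infty}

\numberwithin{equation}{section}

\begin{document}

\title[A first moment proof of metric pair correlation]{The pair correlation of small non-integer powers: a first moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rudnick and Technau that, for $0<\theta<1$, the sequence $\alpha n^\theta \bmod 1$ has Poissonian pair correlation for almost all $\alpha$. The only result quoted is van der Corput's B-process.
\end{abstract}
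\maketitle

\section{Introduction}

Uniform distribution modulo one describes how a sequence fills intervals of fixed length. Local statistics look instead at its first $N$ terms on the scale $1/N$ of their mean spacing. The most basic of them is the {\sl pair correlation}, which for a real sequence $(\theta_n)$ is called {\sl Poissonian} if
\begin{equation}\label{eq:ppc}
\lim_{N\to\infty}\frac1N\#\Big\{1\le x\ne y\le N:\ \|\theta_x-\theta_y\|\le\frac sN\Big\}=2s
\end{equation}
for every $s>0$. Here $\|\cdot\|$ is the distance to the nearest integer. Independent uniform random points satisfy \eqref{eq:ppc} almost surely.

Explicit examples are scarce. One is $\sqrt n$, with $n$ running over the non-squares: El-Baz, Marklof and Vinogradov \cite{EMV} proved \eqref{eq:ppc} for this sequence, although Elkies and McMullen \cite{EM} had found that its gaps do not follow the Poisson model. This note gives a simpler proof of the following theorem of Rudnick and Technau \cite{RT} about typical dilates.

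\begin{thm}\label{thm:main}
Let $0<\theta<1$. For Lebesgue almost every $\alpha\in\R$, the sequence $\theta_n=\alpha n^\theta$ satisfies \eqref{eq:ppc} for all $s>0$.
\end{thm}

Exponents $\theta>1$ were treated by Rudnick and Sarnak \cite{RuSa} when $\theta$ is an integer, and by Aistleitner, El-Baz and Munsch \cite{AEM} in general. For small $\theta$ every $\alpha\neq0$ is admissible. Lutsko, Sourmelidis and Technau \cite{LST} showed this for $\theta<14/41$, Radziwi\l\l\ and Shubin \cite{RaSh} for $\theta<43/117$, and Wang \cite{Wang} for $\theta<77/208$.

The proof in \cite{RT} expands a smoothed pair correlation in a Fourier series, applies the B-process, and evaluates the diagonal terms. The variance of what remains leads to a Diophantine inequality in six variables. This is handled by a twisted moment of Dirichlet polynomials, Beurling--Selberg functions, and a counting theorem of Robert and Sargos \cite{RS}.

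We avoid the variance. The differences $x^\theta-y^\theta$ are so densely packed that the number of them in a window of length $\asymp1/N$ hardly changes, in the $L^1$ sense, when the window is moved a bounded distance. The pair correlation is a Riemann sum for this counting function, so for most mesh sizes it is close to the integral, which is known exactly. By Plancherel's theorem, all that is needed is the fourth moment of a single exponential sum. We prove that bound in full, so the Robert--Sargos theorem is not assumed either.

Several ideas are borrowed. The fourth moment is bounded by the method of Robert and Sargos \cite{RS}, who iterate the B-process between two dual exponents; Sections \ref{sec:B} and \ref{sec:fourth} are a streamlined form of their argument. Sorting pairs by the integer nearest to $\alpha(x^\theta-y^\theta)$, and giving up all cancellation between these integers, is also the starting point of Wang \cite{Wang}, who works with fixed $\alpha$ and uses Huxley's lattice point bounds. The passage through a polynomially growing subsequence is standard, see \cite{RuSa,RT}. The contribution of this note is the reduction to the fourth moment, in Steps 2 and 3 below.

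\section{An overview of the proof}

\subsection{Counting differences}
Fix $\theta\in(0,1)$ and
\[
0<\delta<\tfrac12\min(\theta,1-\theta).
\]
By symmetry we may take $\alpha>0$, and we work with $\beta=1/\alpha$. This change of variable preserves null sets. For $\sigma>0$ put
\[
R_\sigma(\beta,N):=\frac1N\#\Big\{1\le x\ne y\le N:\ \dist(x^\theta-y^\theta,\beta\Z)\le\frac\sigma N\Big\}.
\]
The quantity under the limit in \eqref{eq:ppc} is $R_{s\beta}(\beta,N)$. We study $R_\sigma$ through the function
\[
A_N(r):=\#\Big\{1\le x\ne y\le N:\ |x^\theta-y^\theta-r|\le\frac\sigma N\Big\},\qquad r\in\R.
\]
It is even and vanishes for $|r|>N^\theta+\sigma$. Each of the $N(N-1)$ pairs contributes $2\sigma/N$ to its integral over $\R$, so
\begin{equation}\label{eq:mass}
\int_0^\infty A_N(r)\,dr=\sigma(N-1).
\end{equation}

We write $e(z)=\exp(2\pi iz)$ and $\widehat f(t)=\int_\R f(r)e(-rt)\,dr$. The notation $n\sim M$ means that $n$ is an integer with $M/2<n\le M$. Implied constants may depend on $\theta$, $\delta$ and the fixed positive numbers $\sigma$, $a$, $\epsilon$.

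\subsection{Step 1}
The sum
\[
\cE_N(t):=\sum_{1\le n\le N}e(tn^\theta)
\]
has square-root cancellation in fourth mean, apart from a peak at the origin.

\begin{prop}\label{prop:fourth}
For every $\epsilon>0$, uniformly in $N\ge1$ and $T>0$,
\[
\int_T^{2T}|\cE_N(t)|^4\,dt\ll \frac{N^{4-2\theta}}{T}+TN^{2+\epsilon}.
\]
\end{prop}

\subsection{Step 2}
Plancherel's theorem turns this into the statement that $A_N$ is almost invariant under bounded shifts.

\begin{prop}\label{prop:shift}
Fix $\sigma,a>0$. Uniformly for $0\le u\le 2a$,
\[
\intinf|A_N(r)-A_N(r-u)|\,dr\ll N^{1-\delta}.
\]
\end{prop}

\subsection{Step 3}
Comparing a Riemann sum with the integral \eqref{eq:mass} then bounds the first absolute moment of the error.

\begin{prop}\label{prop:first}
Fix $\sigma,a>0$. Then
\[
\int_a^{2a}\Big|R_\sigma(\beta,N)-\frac{2\sigma}\beta\Big|\,d\beta\ll N^{-\delta}.
\]
\end{prop}

\subsection{Step 4}
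The theorem now follows by monotonicity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_\ell=\ell^C$ with an integer $C>1/\delta$. The bounds in Proposition \ref{prop:first} are summable along $N_\ell$, so $\sum_\ell|R_\sigma(\beta,N_\ell)-2\sigma/\beta|$ converges almost everywhere on $[a,2a]$. Letting $a$ and $\sigma$ run over the positive rationals, we find that almost every $\beta>0$ satisfies
\[
\lim_{\ell\to\infty}R_\sigma(\beta,N_\ell)=\frac{2\sigma}\beta\qquad\text{for all rational }\sigma>0.
\]
Fix such a $\beta$, a real $s>0$, and rationals $0<\sigma_-<s\beta<\sigma_+$. Since $N_{\ell+1}/N_\ell\to1$, for large $\ell$ and $N_\ell\le N\le N_{\ell+1}$ we have $\sigma_-/N_\ell\le s\beta/N\le\sigma_+/N_{\ell+1}$. Hence
\[
N_\ell\,R_{\sigma_-}(\beta,N_\ell)\le N\,R_{s\beta}(\beta,N)\le N_{\ell+1}\,R_{\sigma_+}(\beta,N_{\ell+1}).
\]
Divide by $N$, let $N\to\infty$, and then let $\sigma_\pm\to s\beta$. This gives $R_{s\beta}(\beta,N)\to2s$.
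\end{proof}

\section{Applying van der Corput's B-process}\label{sec:B}

We use the B-process in its textbook form \cite[Lemma 3.6]{GK}.

\begin{thm}\label{thm:B}
Let $M\ge2$ and $F\ge1$. Suppose that $\phi\in C^4[M/2,M]$ is real valued, with $-\phi''\asymp FM^{-2}$, $\phi^{(3)}\ll FM^{-3}$ and $\phi^{(4)}\ll FM^{-4}$. Then
\[
\sum_{n\sim M}e(\phi(n))=\sum_m\frac{e(\phi(x_m)-mx_m-\frac18)}{|\phi''(x_m)|^{1/2}}
+O\Big(\frac M{F^{1/2}}+\log\Big(2+\frac FM\Big)\Big),
\]
where $m$ runs over the integers for which $\phi'(x_m)=m$ has a solution $x_m\in[M/2,M]$. The implied constant depends only on those in the hypotheses.
\end{thm}

This transformation replaces a monomial phase of exponent $\gamma$ by one of exponent $\gamma^*:=\gamma/(\gamma-1)$. Since $\gamma^{**}=\gamma$, we treat the two exponents $\gamma\in\{\theta,\theta^*\}$ together. Both are non-zero and less than $1$. For real $M\ge1$ and $\bn=(n_1,\dots,n_4)$ let
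\[
S_{\gamma,M}(t):=\sum_{n\sim M}e\Big(\frac{tn^\gamma}{\gamma M^\gamma}\Big),\qquad
\Delta_{\gamma,M}(\bn):=\frac{n_1^\gamma+n_2^\gamma-n_3^\gamma-n_4^\gamma}{\gamma M^\gamma},
\]
so that
\begin{equation}\label{eq:expand}
|S_{\gamma,M}(t)|^4=\sum_{n_1,\dots,n_4\sim M}\cos\big(2\pi t\Delta_{\gamma,M}(\bn)\big).
\end{equation}
For $X>0$ we introduce the weighted count
\[
Q_{\gamma,M}(X):=\sum_{n_1,\dots,n_4\sim M}\frac1{1+X|\Delta_{\gamma,M}(\bn)|},
\]
which is non-increasing in $X$. Finally, put
\[
q(Z):=\sup\big\{M^{-2}Q_{\gamma,M}(M^2):\ 1\le M\le Z,\ \gamma\in\{\theta,\theta^*\}\big\}
\]
for $Z\ge1$, and $q(Z):=1$ for $Z<1$. The function $q$ is finite and non-decreasing, with $q(1)=1$.

\begin{lem}\label{lem:dual}
Let $c=2^{2-\theta^*}$. For $\gamma\in\{\theta,\theta^*\}$, $M\ge1$ and $0<T\le M^2$,
\[
\int_T^{2T}|S_{\gamma,M}(t)|^4\,dt\ll M^4\min(T,T^{-1})+TM^2q(cT/M).
\]
\end{lem}

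\begin{proof}
If $T<1$ or $M<2$, use $|S_{\gamma,M}|\le M$. Otherwise apply Theorem \ref{thm:B} with $\phi(x)=tx^\gamma/(\gamma M^\gamma)$ and $F=t$. As $t/M\le2M$, the fourth power of the error term has integral $O(M^4/T+TM^2)$ over $[T,2T]$, which is acceptable.

For the main term, put $p=1/(1-\gamma)=1-\gamma^*$ and substitute $v=(t/T)^p$. Then $1\le v\le2^p$ and $dt\asymp T\,dv$. The critical points are
\[
x_m=vy_m,\qquad y_m:=M\Big(\frac T{mM}\Big)^p.
\]
From $x\phi'=\gamma\phi$ and $x\phi''=(\gamma-1)\phi'$ we get $\phi(x_m)-mx_m=-mx_m/\gamma^*$ and $|\phi''(x_m)|=m/(px_m)$. So the main term equals
\begin{equation}\label{eq:dual}
e(-\tfrac18)\sqrt{pv}\sum_{m:\ M/2\le vy_m\le M}\Big(\frac{y_m}m\Big)^{1/2}e\Big(-\frac{v\,my_m}{\gamma^*}\Big).
\end{equation}

Every $m$ occurring here satisfies $T/M\le m\le2^{2-\gamma}T/M\le cT/M$. We split the sum into $O(1)$ blocks $m\sim L$, independent of $v$, with $\max(1,T/M)\le L\le cT/M$. In such a block $y_m/m\asymp M/L$, and
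\[
my_m=Y(m/L)^{\gamma^*},\qquad Y:=T(LM/T)^{\gamma^*}\asymp T\gg L^2,
\]
where the last inequality uses $T\le M^2$.

Bound the factor $\sqrt{pv}$ in \eqref{eq:dual} by a constant, and expand the fourth power of the absolute value of a block. For a given quadruple $\bm$, the conditions $M/2\le vy_{m_i}\le M$ restrict $v$ to an interval $I_\bm\subset[1,2^p]$, possibly empty. The integral of $e(\lambda v)$ over any such interval is $O(1/(1+|\lambda|))$. Hence the block contributes
\begin{align*}
&\ll T\frac{M^2}{L^2}\sum_{m_1,\dots,m_4\sim L}\Big|\int_{I_\bm}e\big(-vY\Delta_{\gamma^*,L}(\bm)\big)\,dv\Big|\\
&\ll T\frac{M^2}{L^2}\,Q_{\gamma^*,L}(L^2)\le TM^2q(cT/M).\qedhere
\end{align*}
\end{proof}

\section{The fourth moment of $\cE_N$ and proof of Proposition \ref{prop:fourth}}\label{sec:fourth}

Lemma \ref{lem:dual} bounds a fourth moment by a count of quadruples. Bounding the count by a fourth moment in turn gives a recursion for $q$.

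\begin{lem}\label{lem:q}
For every $\epsilon>0$ we have $q(M)\ll M^\epsilon$ for all $M\ge1$.
\end{lem}

\begin{proof}
Integration by parts shows that for $w>0$,
\[
\int_0^1\cos(wu)\log\frac1u\,du=\frac1w\int_0^w\frac{\sin z}z\,dz\gg\frac1{1+w}.
\]
Indeed, the integral over $z$ is positive, is asymptotic to $w$ as $w\to0$, and tends to $\pi/2$ as $w\to\infty$. For $w=0$ the left side equals $1$. Inserting this in \eqref{eq:expand} gives, for any $X>0$,
\begin{equation}\label{eq:Q by moment}
Q_{\gamma,M}(X)\ll\frac1X\int_0^X|S_{\gamma,M}(t)|^4\log\frac Xt\,dt.
\end{equation}

Let $H\ge1$ and take $X=M^2/(cH)\le M^2$. Split the integral in \eqref{eq:Q by moment} into the ranges $[T_j,2T_j]$, where $T_j=2^{-j}X$ and $j\ge1$. On the $j$-th range $\log(X/t)\le j$, so Lemma \ref{lem:dual} yields
\begin{align*}
Q_{\gamma,M}(M^2)\le Q_{\gamma,M}(X)
&\ll\frac1X\sum_{j\ge1}j\Big(M^4\min(T_j,T_j^{-1})+T_jM^2q(M/H)\Big)\\
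&\ll\frac{M^4\log(2+X)}X+M^2q(M/H).
\end{align*}
Thus $M^{-2}Q_{\gamma,M}(M^2)\ll H\log(2M)+q(M/H)$. The right side is non-decreasing in $M$, and therefore
\begin{equation}\label{eq:recursion}
q(M)\ll H\log(2M)+q(M/H)\qquad(M,H\ge1),
\end{equation}
with a constant depending only on $\theta$. Fix an integer $k>1/\epsilon$, take $H=M^{1/k}$, and apply \eqref{eq:recursion} to $H^k,H^{k-1},\dots,H$ in turn. We obtain
\[
q(M)\ll_k M^{1/k}\log(2M)+q(1)\ll M^\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourth}]
For all $M\ge1$ and $T>0$ we have
\begin{equation}\label{eq:dyadic}
\frac1T\int_T^{2T}|S_{\theta,M}(t)|^4\,dt\ll\frac{M^4}{T^2}+M^{2+\epsilon}.
\end{equation}
For $T\le M^2$ this follows from Lemmas \ref{lem:dual} and \ref{lem:q}. For $T>M^2$, integrating \eqref{eq:expand} term by term shows that the left side is
\[
\ll Q_{\theta,M}(T)\le Q_{\theta,M}(M^2)\le M^2q(M)\ll M^{2+\epsilon}.
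\]

Now $\cE_N(t)=\sum_MS_{\theta,M}(\theta M^\theta t)$, where $M$ runs over the numbers $2^{-j}N\ge1$ with $j\ge0$. By Minkowski's inequality and \eqref{eq:dyadic},
\[
\Big(\frac1T\int_T^{2T}|\cE_N(t)|^4\,dt\Big)^{1/4}
\ll\sum_M\Big(\frac{M^{1-\theta/2}}{T^{1/2}}+M^{(2+\epsilon)/4}\Big)
\ll\frac{N^{1-\theta/2}}{T^{1/2}}+N^{(2+\epsilon)/4}.
\]
Taking fourth powers completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:shift}}

\begin{proof}
Write $D_u(r):=A_N(r)-A_N(r-u)$. Since $A_N$ is the sum of the translates of $\mathbf 1_{[-\sigma/N,\sigma/N]}$ by the numbers $x^\theta-y^\theta$ with $x\neq y$,
\[
\widehat{D_u}(t)=\big(|\cE_N(t)|^2-N\big)\,\big(1-e(-ut)\big)\,\frac{\sin(2\pi\sigma t/N)}{\pi t}.
\]
For $0\le u\le2a$ this gives
\[
|\widehat{D_u}(t)|^2\ll\Big(\frac{|\cE_N(t)|^4}{N^2}+1\Big)\min\Big(t^2,1,\frac{N^2}{t^2}\Big).
\]
Apply Plancherel's theorem, and use Proposition \ref{prop:fourth} on each range $T\le|t|\le2T$ with $T=2^j$, $j\in\Z$. We find
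\begin{align*}
\intinf|D_u(r)|^2\,dr
&\ll\sum_T\Big(\frac{N^{2-2\theta}}T+TN^\epsilon\Big)\min\Big(T^2,1,\frac{N^2}{T^2}\Big)\\
&\le N^{2-2\theta}\sum_T\min\Big(T,\frac1T\Big)+N^\epsilon\sum_T\min\Big(T,\frac{N^2}T\Big)\\
&\ll N^{2-2\theta}+N^{1+\epsilon}.
\end{align*}
As $D_u$ is supported in an interval of length $O(N^\theta)$, the Cauchy--Schwarz inequality gives
\[
\intinf|D_u(r)|\,dr\ll N^{1-\theta/2}+N^{(1+\theta+\epsilon)/2}\ll N^{1-\delta},
\]
on choosing $\epsilon=1-\theta-2\delta>0$.
\end{proof}

\section{The first moment and proof of Proposition \ref{prop:first}}

\begin{proof}
We may assume that $N$ is so large that $2\sigma/N<a$ and $\sigma/N<\theta N^{\theta-1}$. Let $\beta\in[a,2a]$. By the first inequality, the windows of radius $\sigma/N$ about the points of $\beta\Z$ are disjoint. By the second, $A_N(0)=0$, since $|x^\theta-y^\theta|\ge\theta N^{\theta-1}$ for distinct $x,y\le N$. As $A_N$ is even,
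\[
R_\sigma(\beta,N)=\frac2N\sum_{k\ge1}A_N(k\beta).
\]
Cutting the integral \eqref{eq:mass} at the multiples of $\beta$, we also have
\[
\sigma(N-1)=\sum_{k\ge1}\int_0^\beta A_N(k\beta-u)\,du.
\]
With $D_u$ as in the previous section, these combine into the identity
\begin{equation}\label{eq:Riemann}
R_\sigma(\beta,N)-\frac{2\sigma}\beta\Big(1-\frac1N\Big)=\frac2{\beta N}\int_0^\beta\sum_{k\ge1}D_u(k\beta)\,du.
\end{equation}

For fixed $u$, the substitution $r=k\beta$ gives
\[
\int_a^{2a}\sum_{k\ge1}|D_u(k\beta)|\,d\beta
=\int_0^\infty|D_u(r)|\sum_{r/(2a)\le k\le r/a}\frac1k\;dr
\le2\intinf|D_u(r)|\,dr.
\]
Here the inner sum is at most $2$: if $k_0$ is its least index, it has at most $k_0+1$ terms, each at most $1/k_0$. Now take absolute values in \eqref{eq:Riemann}, extend the range of $u$ to $[0,2a]$, and integrate over $\beta$. By Proposition \ref{prop:shift},
\[
\int_a^{2a}\Big|R_\sigma(\beta,N)-\frac{2\sigma}\beta\Big|\,d\beta
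\ll\frac1N+\frac1N\int_0^{2a}\intinf|D_u(r)|\,dr\,du\ll N^{-\delta}.\qedhere
\]
\end{proof}

\end{document}
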